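\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}

\title{\textsc{A logarithmic martingale in peeling explorations\\ and the transience of Cauchy planar maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
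\maketitle

\begin{abstract}
We study the simple random walk on the dual of an infinite Boltzmann planar map whose faces of degree $2k$ have weight of order $\gamma^k k^{-2}$. This is the critical point between the dense and the dilute phases of maps with high degrees. We prove that the walk is almost surely transient, which answers a question of Budd, Curien \& Marzouk, and that its return probabilities are $O(n^{-1-c})$ for some $c>0$. The proof has two parts. First, the logarithm of the length of a gap between two boundary arcs is asymptotically a martingale under peeling, and this produces rare configurations with a very large conductance. Second, peeling along a Poisson cloud of random walk excursions turns these rare configurations into a bound on typical resistances.
\end{abstract}

\section{Introduction}

\subsection{Motivation and overview}

Give each face of degree $2k$ of a bipartite planar map a weight $q_k$, where the sequence $(q_k)$ is admissible, critical and of order $\gamma^k k^{-a}$ with $a\in(3/2,5/2)$. The resulting random maps have large faces \cite{LGM}, so their duals have vertices of large degree. The infinite maps themselves are recurrent for the simple random walk \cite{BS}. This rests on the criterion of Gurel-Gurevich \& Nachmias \cite{GGN}, which requires light-tailed degrees and says nothing about the duals.

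Budd \& Curien \cite{BC} showed that the geometry of the duals changes at $a=2$. In the dense phase $a<2$, the first-passage distance to infinity has finite expectation, and they deduced that the dual is transient. The critical case $a=2$, where the perimeter of a peeling exploration is governed by the Cauchy process, was studied by Budd, Curien \& Marzouk \cite{BCM}. There, hulls of balls of radius $r$ have volume $\e^{\Theta(\sqrt r)}$ and the first-passage distance to infinity is infinite, so the argument of the dense phase breaks down. Their Open question~1 asks whether the walk is transient. Distances in these maps are expected to be described by the conformally invariant metric on $\mathrm{CLE}_4$ (see \cite{KKMT}), but we know of no earlier answer to this question. The purpose of this work is to answer it affirmatively.

We use the peeling framework and the cycle martingale of Bertoin, Budd, Curien \& Kortchemski \cite{BBCK}. They view the lengths that appear in a peeling exploration as self-similar Markov processes, and they obtain martingales from the roots of the associated Laplace exponents. They then pass between finite and infinite maps by absolute continuity. In \cite{BBCK} this is applied to whole cycles and yields information about areas and distances. We study a similar martingale for the \emph{gap} that separates two arcs of one cycle, in order to estimate electrical resistances. At $a=2$ the relevant Laplace exponent has a double root, and the martingale is a logarithm rather than a power.

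\subsection{Description of the main results}

Throughout, $a=2$. The model is defined in Sec.~\ref{sec:model}.

\paragraph{Transience and return probabilities.}
Let $\P^{(p)}_\infty$ be the law of the infinite Boltzmann map whose root face $o$ has degree $2p$. Let $\Res(o,\infty)$ be the effective resistance from $o$ to infinity in the dual graph. Our main result (Theorem~\ref{thm:transience}) is that there are constants $\eta,C>0$ such that
$$\P^{(p)}_\infty\big(\Res(o,\infty)>r\big)\le C\,p^{-\eta}\,r^{-1/2}\qquad\text{for all } p\ge1 \text{ and } r>0.$$
In particular, \emph{the dual map is almost surely transient}. We then deduce that the probability of being at $o$ at time $n$ is almost surely $O(n^{-1-c})$ for a deterministic $c>0$ (Theorem~\ref{thm:heat}). In other words, the lower spectral dimension is strictly larger than $2$. The exponents that we obtain are not explicit.

\paragraph{A logarithmic martingale.}
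Consider two macroscopic arcs on the boundary of a large Boltzmann map, and keep peeling the middle of the gap between them. The logarithm of the length of the gap is asymptotically a martingale (Lemma~\ref{lem:moments}). Hence the gap shrinks by a factor $\e^{t}$ with probability at least of order $1/t$. When it does, its length changes scale about $t^2$ times before it becomes macroscopic again. Each of these changes is an opportunity to build a new link between the two arcs out of smaller Boltzmann maps. So, with probability of order $1/t$, the conductance between the arcs is at least of order $t^2$ times the conductance at smaller scales (Proposition~\ref{prop:rare}).

\paragraph{From rare to typical resistances.}
The product $t^{-1}\cdot t^2$ is large, and Sec.~\ref{sec:cloud} converts this gain into a bound on typical resistances. We grow one of the two arcs by peeling along a sparse Poisson cloud of random walk excursions. Each round gives a fresh chance of meeting the rare configuration, and an elementary estimate for networks bounds the resistance that is used up in a round. Only a factor $\log t$ is lost. For large $t$, this shows that crossing resistances decay polynomially with the perimeter (Theorem~\ref{thm:crossing}). The same exploration, run in the infinite map, gives transience.

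\paragraph{Related work.}
Peeling along a random walk is due to Benjamini \& Curien \cite{BeC}; see \cite{CM} for random walks on maps with large faces. Budzinski \& Leh\'ericy \cite{BL} combined peeling with planar duality of resistances to prove a recurrence result. Comparing resistances across scales is classical for fractals \cite{BB}, and Poisson clouds of excursions are familiar from random interlacements \cite{Sz}. The length of our gap is a relative of the censored stable processes of \cite{KPW}. Our argument relies on the double root at $a=2$. We do not address the dilute phase $a\in(2,5/2)$, for which the same question was asked in \cite{BC}.

\section{Boltzmann maps, peeling and crossing resistances}

In this section we recall the model and the law of its peeling explorations. We then introduce the quantity $\rho(N)$ that will be compared across scales. The letters $c$ and $C$ denote positive finite constants that depend only on the weight sequence and may change from line to line. We use standard facts about electrical networks from \cite{LP}.

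\subsection{The model}\label{sec:model}

All maps are planar, rooted and bipartite. The weight of a finite map is the product of $q_{\deg(f)/2}$ over its faces $f$ other than the root face. Let $W^{(\ell)}$ be the total weight of the maps whose root face has degree $2\ell$, with $W^{(0)}=1$, and let $\P^{(\ell)}$ be the corresponding probability measure. We assume that $(q_k)$ is admissible and critical in the sense of \cite{BBCK,BCM}, and that
$$q_k\sim \mathsf{p}\,\gamma^{k-1}k^{-2}\qquad\text{as }k\to\infty,$$
for some $\mathsf p,\gamma>0$. This is the case $\theta=1$ of \cite{BBCK}. The local limit of $\P^{(\ell)}$ conditioned on a large number of vertices is denoted by $\P^{(\ell)}_\infty$. It is supported on locally finite one-ended maps, and the map of \cite{BCM} has law $\P^{(1)}_\infty$. Set
$$\nu(k)=q_{k+1}\gamma^{-k}\quad(k\ge0),\qquad \nu(-k)=2W^{(k-1)}\gamma^{k}\quad(k\ge1),$$
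$$g(\ell)=\gamma^\ell W^{(\ell)},\qquad h(\ell)=2\ell\,4^{-\ell}\binom{2\ell}{\ell}.$$
We shall use the following facts from \cite[Sec.~2 and Proposition~2]{BCM}. The measure $\nu$ is a probability on $\Z$, and
\begin{equation}\label{eq:tails}
\nu(k)\sim\nu(-k)\sim\mathsf p\,k^{-2}\qquad\text{as }k\to\infty.
\end{equation}
The random walk $S$ with step law $\nu$ is such that $(S_{\lfloor ns\rfloor}/n)_{s\ge0}$ converges in law to a symmetric Cauchy process without drift. By the classical criterion for convergence to an infinitely divisible law, this implies
\begin{equation}\label{eq:centered}
\sum_{|k|\le n}k\,\nu(k)\longrightarrow0\qquad\text{as }n\to\infty.
\end{equation}
Note also that $g(\ell)\asymp(\ell+1)^{-2}$, and that $h$ is increasing with $h(\ell)\asymp\sqrt\ell$.

\subsection{Peeling explorations and a change of probability}

We use the edge-peeling of \cite{Bud}, as presented in \cite[Sec.~6.2--6.3]{BBCK}. At time $n$, the unexplored part of the map fills a hole, which is a polygon with $2\ell_n$ \emph{sides}. Initially these are the sides of the root face. Peeling a side produces one of the following steps, where $k$ is called the size of the step.
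\begin{itemize}
\item $\sF_k$, with $k\ge0$. A new face of degree $2k+2$ is found, and its $2k+1$ other sides replace the peeled side.
\item $\sL_k$ or $\sR_k$, with $k\ge1$. The peeled side is glued to the $(2k-1)$-th side on its left or on its right. Then $2k$ consecutive sides are removed from the hole. The $2k-2$ inner ones bound a \emph{swallowed map}, which is revealed at once.
\end{itemize}
A gluing creates two holes. In an infinite map we keep the one that contains the infinite part. In a finite map we keep the one that contains a side designated in advance. All explorations are Markovian: the next side to peel, or the decision to stop, depends only on what has been revealed and on independent randomness.

Let $\Q$ be the law under which the steps are i.i.d., with probabilities $\nu(k)$, $\nu(-k)/2$ and $\nu(-k)/2$ for $\sF_k$, $\sL_k$ and $\sR_k$, and under which the swallowed maps are conditionally independent with laws $\P^{(k-1)}$. We also write $\Q[\cdot]$ for the expectation. Put $H=g$ in the finite case and $H=h$ in the infinite case. The spatial Markov property \cite[Sec.~6.3]{BBCK} says the following. Given the past, the unexplored map has law $\P^{(\ell_n)}$, respectively $\P^{(\ell_n)}_\infty$. Moreover, the probability of a feasible step is its $\Q$-probability multiplied by $H(\ell_{n+1})/H(\ell_n)$. Here a step is feasible if it does not remove the designated side, respectively if $\ell_{n+1}\geq1$. Consequently, if an event $E$ is determined at a finite stopping time $\sigma$ and involves only feasible steps, then its probability is
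\begin{equation}\label{eq:ac}
\Q\Big[\mathbf 1_E\,\frac{H(\ell_\sigma)}{H(\ell_0)}\Big].
\end{equation}

We shall often need to prescribe one macroscopic step. Let $\mathcal S$ be a set of at least $N/20$ steps whose sizes lie in $[N/10,4N]$. We say that the exploration performs an \emph{$\mathcal S$-move at scale $N$} if one of its next $N$ steps belongs to $\mathcal S$ and, until that step, the half-perimeter stays within $N/200$ of its initial value.

\begin{lemma}\label{lem:move}
For all large $N$, such a move has $\Q$-probability at least $c$.
\end{lemma}

\begin{proof}
By the convergence to the Cauchy process, there is $\varepsilon\in(0,1)$ such that $\max_{n\le\varepsilon N}|S_n|\le N/200$ with probability at least $1/2$, for all large $N$. For $n<\varepsilon N$, consider the event that $\max_{i\le n}|S_i|\le N/200$ and that step $n+1$ belongs to $\mathcal S$. These events are disjoint, and by \eqref{eq:tails} each has probability at least $c/N$.
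\end{proof}

\subsection{Crossing resistances}\label{sec:crossing}

Let $I$ and $J$ be disjoint arcs of sides of the root face of a finite map. The other sides of the root face are called \emph{free}. We form a network whose vertices are $I$, $J$ and the non-root faces. Each edge of the map that has no free side gives a unit resistor between the two vertices to which its sides belong. We write $\Res(I,J)\in(0,\infty]$ for the effective resistance between $I$ and $J$ in this network.

Suppose that a map is swallowed in the exploration of a larger one, and that the sides in $I$ and in $J$ belong to two vertices $x$ and $y$ of the larger network. Then a unit flow from $I$ to $J$ is also a unit flow from $x$ to $y$, and it uses only edges of the swallowed map.

An \emph{$N$-quadrilateral} is a map with law $\P^{(\ell_0)}$ together with two fixed arcs $I$ and $J$, such that $I$, $J$ and the two free arcs all have lengths in $[N/4,8N]$. An \emph{exploration from $I$} peels only sides of an active arc $I_n$. This arc is initially $I$, and it receives the sides of each new face. The exploration keeps the hole that contains $J$. It ends in \emph{success} when the peeled side is glued to a side of $J$, and in \emph{failure} when $|\ell_n-\ell_0|>N/16$. It may also be stopped earlier. The free arcs can only shrink, so before the end we have
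\begin{equation}\label{eq:lengths}
|I_n|\ge N/8\qquad\text{and}\qquad \ell_n\le17N.
\end{equation}

\begin{lemma}\label{lem:dichotomy}
There are $C_0$ and $N_0$ such that, for $N\ge N_0$, every exploration from $I$ in an $N$-quadrilateral satisfies $\P(\text{failure})\le C_0\,\P(\text{success})$.
\end{lemma}

\begin{proof}
Let $T$ be the number of steps performed. Take a side of $J$ such that gluing it to the peeled side would leave holes of half-perimeters $j$ and $j'$. This gluing has probability $\gamma g(j)g(j')/g(\ell_n)\ge cN^{-2}$. At least $\lfloor |J|/2\rfloor$ sides of $J$ have the right parity. Hence $\P(\text{success})\ge c\,\E[T]/N$.

Next let $\Phi(x)=x^2/(1+x^2)$. By \eqref{eq:tails}, \eqref{eq:centered} and Taylor's formula,
$$\sum_{k}\nu(k)\,\Phi(x+k/N)\le\Phi(x)+C/N\qquad\text{for all real }x.$$
Set $\Psi_n=\Phi((\ell_n-\ell_0)/N)\,g(\ell_0)/g(\ell_n)$, except that $\Psi_n=0$ after a success. By the transition probabilities recalled above, each step increases $\Psi$ by at most $C/N$ in conditional expectation. At a failure the hole still contains $J$, so $g(\ell_n)\le CN^{-2}$ and $\Psi_n\ge c$. Therefore $\P(\text{failure})\le C\,\E[T]/N$.
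\end{proof}

We set $c_0=1/(4+4C_0)$ and define
$$\rho(N)=\min\big\{r:\ \P(\Res(I,J)\le r)\ge c_0\ \text{ for every $N$-quadrilateral}\big\}.$$
An exploration that is never stopped ends in success or in failure, because the map is finite. So it succeeds with probability at least $4c_0$, and then $I$ and $J$ are connected in the network. There are finitely many choices for the four lengths. It follows that $0<\rho(N)<\infty$ for $N\ge N_0$.

\section{A logarithmic martingale}\label{sec:log}

The goal of this section is the following estimate. We write
$$\rho_t(N)=\max\big\{\rho(N'):\ \e^{-2t}N\le N'\le N/2\big\}.$$

\begin{proposition}\label{prop:rare}
There are $c_1>0$ and $t_0$ such that the following holds for every $t\ge t_0$ and all $N\ge N(t)$. Consider a map with law $\P^{(\ell)}$, where $\ell\le17N$, and two disjoint arcs $I$ and $J$ of its root face with at least $N/8$ sides each. Then
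$$\P\Big(\Res(I,J)\le\frac{\rho_t(N)}{c_1t^2}\Big)\ge\frac{c_1}{t}.$$
\end{proposition}

It is essential that $c_1$ does not depend on $t$. We first work under $\Q$, and return to finite maps at the end of the section.

\subsection{Peeling a gap in its middle}

Consider a bi-infinite line of sides, divided into a left part, a finite \emph{gap} and a right part. If the gap has $\beta$ sides, we peel its $\lceil\beta/2\rceil$-th side from the left. The sides of a new face are added to the gap. Under $\Q$ the length $(\beta_n)$ of the gap is a Markov chain, and one step takes $\beta$ to
$$\beta'=\beta+2k,\qquad \beta'=\beta-\min(2k,\lceil\beta/2\rceil),\qquad \beta'=\beta-\min(2k,\lfloor\beta/2\rfloor+1)$$
on $\sF_k$, $\sL_k$ and $\sR_k$ respectively. Let $\Delta=\log(\beta'/\beta)$, and let $y$ be the number of sides outside the gap that are removed by the step.

\begin{lemma}\label{lem:moments}
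As $\beta\to\infty$ we have $\beta\,\Q[\Delta]\to0$. Moreover, for all large $\beta$ and all $m\ge\beta$,
$$\Delta\ge-2,\qquad \Q[\Delta^2]\le\frac C\beta,\qquad \Q[\e^{\Delta/2}]\ge1+\frac c\beta,\qquad \Q\big[\min(y/m,1)\big]\le\frac C\beta\Big(\frac\beta m\Big)^{3/4}.$$
\end{lemma}

\begin{proof}
Let $F(x)=\log(1+\max(x,-1/2))$. The rounding of $\beta/2$ affects $\Delta$ by $O(1/\beta)$ on an event of probability $O(1/\beta)$, so
$$\beta\,\Q[\Delta]=\beta\sum_k\nu(k)F(2k/\beta)+o(1).$$
Fix a small $\varepsilon>0$. By \eqref{eq:tails} and \eqref{eq:centered}, the terms with $|2k|\le\varepsilon\beta$ contribute $O(\varepsilon)+o(1)$. By \eqref{eq:tails}, the sum of the other terms converges to $2\mathsf p\int_{|x|>\varepsilon}F(x)x^{-2}\,\d x$. Integrating by parts and letting $\varepsilon\to0$, we see that the last integral tends to
$$\mathrm{p.v.}\int_{-1/2}^{\infty}\frac{\d x}{x(1+x)}=\Big[\log\Big|\frac{x}{1+x}\Big|\Big]_{-1/2}^{\infty}=0.$$
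This proves the first claim.

The bounds on $\Delta$ and $\Q[\Delta^2]$ are immediate from $\beta'\ge\beta/3$ and \eqref{eq:tails}. The variable $\e^{\Delta/2}-1-\Delta/2$ is non-negative, and it is at least $c$ on the event $\{\beta'\ge2\beta\}$, which has probability at least $c/\beta$. Together with the first claim this gives the bound on $\Q[\e^{\Delta/2}]$. Finally,
$$\Q\big[\min(y/m,1)\big]\le\sum_{k\ge\beta/4}\nu(-k)\min(2k/m,1)\le\frac Cm\Big(1+\log\frac m\beta\Big),$$
which implies the last bound.
\end{proof}

\begin{remark}
In the language of \cite{BBCK}, the Lamperti representation of the scaling limit of the gap has Laplace exponent proportional to $q\mapsto\mathrm{p.v.}\int(\e^{qF(x)}-1)x^{-2}\,\d x$. The computation above says that $0$ is a double root of this function. We shall not need the scaling limit itself.
\end{remark}

\subsection{Closing the gap}

The next lemma is a gambler's ruin estimate. It also controls the number of sides outside the gap that are removed on the way.

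\begin{lemma}\label{lem:ruin}
There is $\delta\in(0,1)$ such that the following holds for every $t\ge3$ and all $m\ge m(t)$. Put $b=\delta m$ and suppose that $\beta_0\in[\e^{-2}b,\e^{-1}b]$. Let $\sigma$ be the first time at which $\beta_n\ge b$ or $\beta_n\le\e^{-t}b$. With $\Q$-probability at least $1/(2t+4)$, we have $\beta_\sigma\le\e^{-t}b$ and fewer than $m$ sides outside the gap have been removed by time $\sigma$.
\end{lemma}

\begin{proof}
Write $X_n=\log(\beta_n/b)$. The time $\sigma$ has finite mean, since a single step leaves the interval with probability bounded from below. By \eqref{eq:tails}, given that a step from $\beta<b$ lands in $[b,\infty)$, it lands in $[\lambda b,\infty)$ with probability at most $C/\lambda$, for all $\lambda\ge1$. Thus $\Q[\e^{X_\sigma/2}]\le C$. Lemma~\ref{lem:moments} and optional stopping then give
\begin{equation}\label{eq:green}
\Q\Big[\sum_{n<\sigma}\frac{\e^{X_n/2}}{\beta_n}\Big]\le C.
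\end{equation}
The constant depends neither on $t$ nor on $\delta$, provided that $m$ is large enough.

Let $y_n$ be the value of $y$ at step $n$. Set
$$Z_n=\sum_{i\le n}\min(y_i/m,1)\qquad\text{and}\qquad M_n=-X_n\,(1-Z_n)^+.$$
Let $n<\sigma$. If $y_{n+1}>0$, then $0<-X_{n+1}\le|X_n|+2$. By Lemma~\ref{lem:moments}, the conditional expectation of $M_{n+1}-M_n$ is therefore at least
$$-\frac{\epsilon_m}{\beta_n}-(|X_n|+2)\,\frac{C}{\beta_n}\big(\delta\e^{X_n}\big)^{3/4}\ \ge\ -\big(\epsilon_m\e^{t/2}+C\delta^{3/4}\big)\frac{\e^{X_n/2}}{\beta_n},$$
where $\epsilon_m\to0$ as $m\to\infty$ for fixed $t$ and $\delta$. Since $M_0\ge1$, we deduce from \eqref{eq:green} that $\Q[M_\sigma]\ge1/2$, if we choose first $\delta$ small and then $m$ large. On the other hand, $M_\sigma\le t+2$, and $M_\sigma>0$ forces both $X_\sigma\le-t$ and $Z_\sigma<1$. On the latter event $\sum_{i\le\sigma}y_i<m$.
\end{proof}

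The value of $\delta$ is fixed from now on.

\subsection{Links across the gap}\label{sec:links}

Suppose that the gap has a large length $n$ at some stopping time. An \emph{attempt} consists in trying to perform the following three moves at scale $n$, one after the other, while always peeling the middle of the gap:
\begin{enumerate}
\item a move ending with $\sF_k$, where $2n\le k\le3n$;
\item a move ending with $\sL_k$, where $3n\le k\le4n$;
\item a move ending with $\sR_k$, where $3n\le k\le4n$.
\end{enumerate}
The attempt stops as soon as it departs from this pattern.

Let us follow the sides when the pattern is realized. Before the last step of a move, all steps have size at most $n/100$ and the length of the gap varies by at most $n/100$. So these steps do not affect the sides that lie farther than $n/25$ from the initial middle of the gap.

After the first move, the gap consists of an arc $U$, then between $4n$ and $6n+1$ sides of a new face $f$, and then an arc $V$. The lengths of $U$ and $V$ lie in $[0.49n,0.51n]$.

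The last side peeled in the second move has rank between $2.4n$ and $3.6n$ in the gap. The boundary of the map swallowed by this step is made of the following four arcs:
\begin{itemize}
\item between $2n$ and $5.6n$ sides of the left part;
\item the arc $U$;
\item the first $n$ sides of $f$;
\item a remainder of length between $0.8n$ and $2.2n$.
\end{itemize}
This is an $n$-quadrilateral in which $I$ lies on the left part and $J$ lies on $f$. The gap now has between $2.4n$ and $3.6n$ sides. It ends with at least $1.8n$ sides of $f$ followed by $V$.

The last side peeled in the third move has between $1.1n$ and $1.9n$ sides of the gap on its right. The boundary of the map swallowed by this step is made of the following four arcs:
\begin{itemize}
\item a remainder of length between $0.3n$ and $1.2n$;
\item $\lceil n/4\rceil$ sides of $f$;
\item the arc $V$;
\item between $4n$ and $7n$ sides of the right part.
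\end{itemize}
This is an $n$-quadrilateral in which $I$ lies on $f$ and $J$ lies on the right part.

We say that the attempt creates a \emph{link} if the pattern is realized and both quadrilaterals satisfy $\Res(I,J)\le\rho(n)$. By Lemma~\ref{lem:move} and the definition of $\rho$, this has conditional $\Q$-probability at least $c$. A link carries a unit flow from the left part to the right part, through $f$, with energy at most $2\rho(n)$. Different links use disjoint sets of edges. Note also that an attempt has at most $3n$ steps, each of which starts from a gap of length at least $0.99n$. Hence
\begin{equation}\label{eq:clock}
\text{the sum of $1/\beta_i$ over the steps of one attempt is at most }4.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:rare}]
Let $m=\lfloor N/40\rfloor$ and $b=\delta m$, so that $I$ and $J$ have at least $5m$ sides each. The initial gap consists of one of the two free arcs (which may be empty) together with the $m$ adjacent sides of $I$. By symmetry we may suppose that the rest of $I$ is on its left and that $J$ is on its right. The designated side is the last side of $J$. We peel the middle of the gap, in three phases, and we first work under $\Q$.

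\emph{First phase.} A move at scale $\beta$ ending with $\sL_k$, where $\beta/10\le k\le\beta/5$, multiplies the length $\beta$ of the gap by a factor in $[0.59,0.81]$. It removes no side outside the gap. Initially $m\le\beta\le35N$. So a bounded number of such moves brings $\beta$ into $[\e^{-2}b,\e^{-1}b]$. By Lemma~\ref{lem:move}, this happens with probability at least $c$.

\emph{Second phase.} By Lemma~\ref{lem:ruin}, with probability at least $1/(2t+4)$ we then reach a time $\sigma$ at which $X_\sigma=\log(\beta_\sigma/b)\in[-t-2,-t]$, having removed fewer than $m$ sides outside the gap.

\emph{Third phase.} We perform $A=\lfloor\varepsilon t^2\rfloor$ consecutive attempts, where $\varepsilon>0$ is a small constant. We interrupt them if $|X_n-X_\sigma|$ ever exceeds $t/2$. By \eqref{eq:clock}, the sum of $1/\beta_n$ over this phase is at most $4A$. We now bound the probabilities of three bad events.
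\begin{itemize}
\item By Lemma~\ref{lem:moments}, $X_n-X_\sigma$ is the sum of a martingale with variance at most $CA$ and of a drift that is at most $1$ in absolute value when $N$ is large. So an interruption has probability at most $CA/(t/2-1)^2$. This is at most $1/4$ if $\varepsilon$ is small enough, independently of $t$.
\item Since $\beta_n\le\e^{-t/2}m$, Lemma~\ref{lem:moments} bounds the expected sum of $\min(y/m,1)$ over this phase by $CA\e^{-3t/8}$. For $t\ge t_0$, the probability that $m$ or more sides outside the gap are removed is thus at most $1/8$.
\item If we count the attempts that are cut short or cancelled by an interruption as links, the number of links dominates a binomial variable with parameters $A$ and $c$. For $t\ge t_0$, it is smaller than $cA/2$ with probability at most $1/8$.
\end{itemize}

Altogether, there is an event of $\Q$-probability at least $c/t$ on which at least $ct^2$ links are created and fewer than $2m$ sides outside the gap are removed. On this event, all the removed sides outside the gap belong to $I$ or $J$, and the last $3m$ sides of $J$ are untouched. So all steps are feasible. The final half-perimeter lies between $m$ and $CN$, so the density in \eqref{eq:ac} is at least $c$. The event therefore has probability at least $c/t$ under $\P^{(\ell)}$ as well.

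Each link was created at a scale in $[\e^{-3t/2-2}b,\e^{-t/2}b]$. This interval is contained in $[\e^{-2t}N,N/2]$ for $t\ge t_0$. Averaging the flows of the links gives a unit flow from $I$ to $J$ with energy at most $2\rho_t(N)/(ct^2)$. We conclude by Thomson's principle.
\end{proof}

\section{Peeling along a cloud of excursions}\label{sec:cloud}

Proposition~\ref{prop:rare} concerns an event of small probability, whereas $\rho$ is a fixed quantile. In this section we bridge the two by an exploration that makes many trials and uses up little resistance in each of them.

\subsection{An estimate for networks}

Consider a finite network with unit resistors, a set of vertices $\K$, and a vertex $z\notin\K$ with $\Res(\K,z)<\infty$. A \emph{cloud of intensity $u$} issued from $\K$ is defined as follows. Along each edge that leaves $\K$, launch an independent Poisson number of walkers, with mean $u$. Each walker then performs an independent simple random walk until it hits $\K$ or $z$. Let $\K'$ be the union of $\K$ and of all the visited vertices, with the convention that $\Res(\K',z)=0$ if $z\in\K'$.

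For any set $F$ that contains $z$ and is disjoint from $\K$,
\begin{equation}\label{eq:poisson}
\text{the number of walkers that hit $F$ is Poisson with mean }u/\Res(\K,F).
\end{equation}
Indeed, $1/\Res(\K,F)$ is the sum, over the edges that leave $\K$, of the probability that the walk started from the outer endpoint hits $F$ before $\K$.

\begin{lemma}\label{lem:cloud}
For every $x>0$, we have $\P\big(\Res(\K,z)-\Res(\K',z)>x\big)\le u/x$.
\end{lemma}

\begin{proof}
Write $R=\Res(\K,z)$. We may assume that $x<R$. Let $v$ be the voltage of the unit current from $z$ to $\K$, so that $v=0$ on $\K$ and $v(z)=R$. Denote the Dirichlet form by $\mathcal E$. If $\varphi$ is non-decreasing and $1$-Lipschitz, then
$$\mathcal E(\varphi\circ v,\varphi\circ v)\le\mathcal E(\varphi\circ v,v)=\varphi(R)-\varphi(0).$$
Let $F=\{v>x\}$. The test function $\min(v,x)/x$ shows that $\Res(\K,F)\ge x$. By \eqref{eq:poisson}, the probability that some walker hits $F$ is at most $u/x$. If none does, then $v\le x$ on $\K'$. The test function $(v-x)^+/(R-x)$ then shows that $\Res(\K',z)\ge R-x$.
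\end{proof}

\subsection{Polynomial decay of crossing resistances}

\begin{theorem}\label{thm:crossing}
There are $\zeta\in(0,1)$ and $C$ such that $\rho(N)\le CN^{-\zeta}$ for all $N\ge N_0$.
\end{theorem}

\begin{proof}
Let $t\ge t_0$, and let $N$ be large in terms of $t$. Put $u=\rho_t(N)/(c_1t^2)$. We explore an $N$-quadrilateral from $I$, in successive \emph{rounds}.

Let $\K_i$ be the set formed by the vertex $I$ and all the faces revealed before round $i$, including those of swallowed maps. Contracting $\K_i$ gives the network of the unexplored map, with the active arc in the role of $I$. In round $i$ we sample a cloud of intensity $u$ issued from $\K_i$, with $z=J$.

This cloud can be followed by a Markovian exploration. We launch a Poisson number of walkers from each active side and run them one at a time. A walker that sits in a face picks one of its sides uniformly and crosses it. It stays put if the opposite side of that edge is free, which does not change its hitting probabilities. Whenever a walker, at its launch or later, tries to cross a side of the current hole, we first peel that side. If a walker reaches $J$, then the exploration succeeds at that moment, unless it has already failed.

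Every face found by a step $\sF_k$ is visited by a walker. The faces of the swallowed maps are separated from $J$ by the set $\K_i'$ formed by $\K_i$ and the visited faces. So $\Res(\K_{i+1},J)=\Res(\K'_i,J)$ whenever round $i$ is completed.

At the start of each round, the unexplored map is a Boltzmann map that satisfies \eqref{eq:lengths}. By Proposition~\ref{prop:rare} and \eqref{eq:poisson}, the cloud hits $J$ with conditional probability at least $(1-\e^{-1})c_1/t$. In that case the exploration ends during the round. We stop after at most $T=\lceil C_1t\rceil\ge3$ rounds, where $C_1$ is chosen so that the exploration ends in success or failure with probability at least $1/2$. Lemma~\ref{lem:dichotomy} then gives
$$\P(\text{success})\ge\frac1{2(1+C_0)}=2c_0.$$

On the event $\{\Res(I,J)<\infty\}$, let $D_i=\Res(\K_i,J)-\Res(\K_i',J)$ if round $i$ is started. Set $D_i=0$ in all other cases. On success we have $\Res(I,J)=\sum_{i\le T}D_i$. Lemma~\ref{lem:cloud}, applied conditionally on the map and on the previous rounds, shows that $\E[\min(D_i,x)]\le u(1+\log(x/u))$ for $x\ge u$. Hence
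$$\P\Big(\sum_{i\le T}D_i>x\Big)\le\frac1x\sum_{i\le T}\E[\min(D_i,x)]\le\frac{Tu}{x}\Big(1+\log\frac xu\Big).$$
This is at most $c_0$ for $x=C_2uT\log T$, where $C_2$ is large and does not depend on $t$. So $\Res(I,J)\le x$ with probability at least $c_0$. Since this holds for every $N$-quadrilateral,
$$\rho(N)\le C\,\frac{\log t}{t}\,\rho_t(N),$$
where $C$ does not depend on $t$.

Now fix $t$ so large that the prefactor is at most $1/2$, and define $\zeta\in(0,1)$ by $\e^{2t\zeta}=2$. For all large $N$, the bound $\rho(N')\le CN'^{-\zeta}$ on the interval $[\e^{-2t}N,N/2]$ implies $\rho(N)\le CN^{-\zeta}$. We conclude by induction on $N$, since $\rho$ is finite on $[N_0,\infty)$.
\end{proof}

\section{Applications to the infinite map}

We now work under $\P^{(p)}_\infty$. Resistances are computed in the dual graph, and $o$ is the root face. We set $\eta=\zeta/2$.

\subsection{Transience}

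\begin{theorem}\label{thm:transience}
For all $p\ge1$ and $r>0$,
$$\P^{(p)}_\infty\big(\Res(o,\infty)>r\big)\le C\,p^{-\eta}\,r^{-1/2}.$$
In particular, the simple random walk on the dual map is almost surely transient.
\end{theorem}

The proof uses two lemmas. The first one finds a large face at small resistance from the root face. The second one bounds the probability that a large face lies in a small swallowed map.

\begin{lemma}\label{lem:bigface}
There is $C_3$ such that the following holds for every $p\ge1$. With $\P^{(p)}_\infty$-probability at least $c$, some face $f\ne o$ of half-degree at least $p/4$ satisfies $\Res(o,f)\le C_3p^{-\zeta}$.
\end{lemma}

\begin{proof}
For large $p$, take a gap made of $n=\lfloor p/4\rfloor$ sides of the root face, and perform the first two moves of Sec.~\ref{sec:links}. They remove at most $5.6n$ sides to the left of the gap, and they leave a hole with at least $2.4n$ sides. So they are feasible, and by \eqref{eq:ac} they have probability at least $c$. They reveal a face $f$ of half-degree at least $2n+1\geq p/4$, and they swallow an $n$-quadrilateral whose arcs lie on $o$ and on $f$. With conditional probability at least $c_0$ we thus have $\Res(o,f)\le\rho(n)$, and Theorem~\ref{thm:crossing} applies. For bounded $p$, the first peeling step reveals such a face adjacent to $o$ with positive probability.
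\end{proof}

\begin{lemma}\label{lem:hidden}
Under $\P^{(\ell)}$, the probability that some non-root face has half-degree at least $x$ is at most $C(\ell/x)^{5/2}$.
\end{lemma}

\begin{proof}
Explore the whole map, keeping all the holes. By \cite[Sec.~6.3]{BBCK}, the sum of $h(\ell')/g(\ell')$ over the half-perimeters $\ell'$ of the holes is a non-negative martingale, called there the cycle martingale. We have $h(\ell')/g(\ell')\asymp\ell'^{5/2}$. The discovery of a face of half-degree at least $x$ creates a hole of half-perimeter at least $x$. The claim follows from the maximal inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transience}]
We explore the map in rounds, as in the proof of Theorem~\ref{thm:crossing}. Let $\K_i$ be the set of faces revealed before round $i$, with $\K_1=\{o\}$, and let $p_i$ be the half-perimeter of the hole at that time. Round $i$ follows a cloud of intensity $u_i=C_3p_i^{-\zeta}$ issued from $\K_i$. The walkers now run until they return to $\K_i$. If one of them never does, then the round never ends and there is no further round. Sums over $i$ are taken over the rounds that are started.

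\emph{Counting rounds.} We claim that for every dyadic $x\ge1$,
\begin{equation}\label{eq:rounds}
\E\big[\#\{i:\ x\le p_i<2x\}\big]\le C\min\big(1,\sqrt{x/p}\big).
\end{equation}
The process $1/h(\ell_n)$ is a supermartingale. So, started from $\ell$, the half-perimeter enters $[1,y]$ with probability at most $h(y)/h(\ell)\le C\sqrt{y/\ell}$. Fix $L\ge2$ such that this is at most $1/2$ whenever $\ell\ge Ly$. Call \emph{$y$-crossing} a passage of the half-perimeter from $[1,y)$ to $[Ly,\infty)$, in one or several steps. After each $y$-crossing there is probability at least $1/2$ of never returning below $y$. Hence
\begin{equation}\label{eq:crossings}
\E[\text{number of successive $y$-crossings}]\le C\min\big(1,\sqrt{y/p}\big).
\end{equation}

Say that round $i$ is \emph{lucky} if its cloud hits a face outside $\K_i$ of half-degree at least $p_i/4$. By the Markov property, Lemma~\ref{lem:bigface} and \eqref{eq:poisson}, each round is lucky with conditional probability at least $c$. So it suffices to prove \eqref{eq:rounds} for lucky rounds. A lucky round with $x\le p_i<2x$ has at least one of the following properties.
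\begin{enumerate}
\item[(a)] It never ends.
\item[(b)] It contains a $2x$-crossing.
\item[(c)] It contains a step that starts from a half-perimeter $\ell<2Lx$ and reveals a face of half-degree at least $x/4$, possibly inside a swallowed map.
\end{enumerate}
There is at most one round of type (a), and it requires the half-perimeter to enter $[1,2x)$. Rounds of type (b) are counted by \eqref{eq:crossings}. For type (c), Lemma~\ref{lem:hidden} shows that a step from $\ell<2Lx$ reveals such a face with probability at most
$$\sum_{k\ge\max(0,\,x/4-1)}\nu(k)\frac{h(\ell+k)}{h(\ell)}+C\sum_{k\ge1}\nu(-k)\min\big(1,(k/x)^{5/2}\big)\le\frac Cx\sqrt{\frac x\ell}.$$
The same step lands in $[2L^2x,\infty)$ with probability at least $(c/x)\sqrt{x/\ell}$, and it is then a $2Lx$-crossing. So the expected number of steps of type (c) is at most $C$ times the expected number of $2Lx$-crossings. Another use of \eqref{eq:crossings} proves \eqref{eq:rounds}.

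Since $\eta<1/2$, summing \eqref{eq:rounds} over dyadic $x$ gives
\begin{equation}\label{eq:sum}
\E[\Sigma]\le Cp^{-\eta},\qquad\text{where }\Sigma=\sum_i\sqrt{u_i}.
\end{equation}

\emph{Bounding the resistance.} Fix a ball around $o$ in the dual graph, and let $Z$ be the union of the infinite components of its complement. Contracting $Z$ to a vertex $z$ gives a finite network.

Almost surely, some walker eventually hits $Z$. Indeed, a walker that never returns leaves every finite set. If instead all rounds end, then $p_i\to\infty$ by \eqref{eq:sum}, so $\K_i$ eventually meets $Z$. This cannot happen before a walker hits $Z$, because the faces of swallowed maps are separated from infinity by the visited faces and $o$.

For the same reason, swallowed faces do not affect resistances to $z$. So $\Res(o,z)=\sum_iD_i$, where $D_i=\Res(\K_i,z)-\Res(\K_i',z)$ for the rounds up to the first one whose cloud hits $Z$, and $D_i=0$ afterwards. By Lemma~\ref{lem:cloud},
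$$\P\big(D_i>\sqrt{r\,u_i}\ \text{ for some }i\big)\le\E[\Sigma]/\sqrt r.$$
Markov's inequality gives the same bound for $\P(\Sigma>\sqrt r)$. Outside these two events we have $\Res(o,z)\le\sqrt r\,\Sigma\le r$. Thus $\P(\Res(o,z)>r)\le Cp^{-\eta}r^{-1/2}$. Finally, $\Res(o,z)$ increases to $\Res(o,\infty)$ as the radius of the ball tends to infinity.
\end{proof}

\subsection{Return probabilities}

Let $(Y_n)$ be the simple random walk on the dual map, and let $\pi_n(\cdot,\cdot)$ be its transition probabilities given the map.

\begin{theorem}\label{thm:heat}
There is a deterministic $c>0$ such that, $\P^{(1)}_\infty$-almost surely, $\pi_n(o,o)=O(n^{-1-c})$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Start the walk at $o$, and peel a side of the hole each time the walk crosses it. Fix $p\ge2$, and let $\sigma$ be the first peeling step after which the half-perimeter is at least $p$. We first show that step $\sigma$ occurs before time $p^{11}$ for the walk, with annealed probability at least $1-C/p$.

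From $\ell<p$, a step reaches $[p,\infty)$ with probability at least $c/p$. So $\E[\sigma]\le Cp$. Next, doubling an oriented edge turns a map into a map with two rooted boundaries, of lengths $2\ell$ and $2$. By \cite{CF}, the total weight of the latter is a constant multiple of $\gamma^{-\ell}h(\ell)/(\ell+1)$. So a map with law $\P^{(\ell)}$ has $O(\ell^{3/2})$ edges on average. Let $\mathcal V$ be the sum of the degrees of the faces revealed strictly before step $\sigma$. Each earlier step adds at most $Cp^{3/2}$ to this sum in expectation, so $\E[\mathcal V]\le Cp^{5/2}$. Hence $\sigma\le p^2$ and $\mathcal V\le p^4$ with probability at least $1-C/p$.

As long as the revealed faces have total degree at most $p^4$, the commute time identity bounds the expected time between two consecutive peeling steps by $2p^8$. The claim now follows from Markov's inequality.

Let $\phi(f)=\sum_{n\ge0}\pi_n(f,o)/\deg(o)$. By Theorem~\ref{thm:transience} this is finite. It is the voltage of the unit current from $o$ to infinity, and it is maximal at $o$. As in Lemma~\ref{lem:cloud}, the test function $\min(\phi,\lambda)/\lambda$ shows that $\Res(\mathcal T,\infty)\ge\lambda$ for every finite set $\mathcal T$ on which $\phi\ge\lambda$.

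Take for $\mathcal T$ the set of faces visited by the walk up to and including step $\sigma$. It separates all the other revealed faces from infinity. By the Markov property at $\sigma$ and Theorem~\ref{thm:transience}, we have $\Res(\mathcal T,\infty)\le p^{-\eta}$ with probability at least $1-Cp^{-\eta/2}$. In that case $\phi\le p^{-\eta}$ at some point of $\mathcal T$.

Let $a_p$ be the probability, given the map, that the walk has not visited $\{\phi\le p^{-\eta}\}$ by time $p^{11}$. We have shown that $\E[a_p]\le Cp^{-\eta/2}$. By the Borel--Cantelli lemma, almost surely $a_p\le p^{-\eta/4}$ for all large dyadic $p$. Given the map, $\phi(Y_n)$ is a supermartingale. Writing $E_o$ for the expectation given the map, we obtain
$$\frac1{\deg(o)}\sum_{n\ge p^{11}}\pi_n(o,o)=E_o\big[\phi(Y_{p^{11}})\big]\le p^{-\eta}+\phi(o)\,a_p.$$
Thus $\sum_{j\ge n}\pi_j(o,o)=O(n^{-\eta/44})$ almost surely. By reversibility, $\pi_{2n}(o,o)$ is non-increasing in $n$ and dominates $\pi_{2n+1}(o,o)$. The theorem follows with $c=\eta/44$.
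\end{proof}

\end{document}
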